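\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\UC}{U_{\mathrm{CTQW}}}
\newcommand{\UL}{U_{\mathrm{LQW}}}
\newcommand{\SIS}{\mathrm{SIS}}

\title{Electric Hybrid Quantum Walks and Construction of a\\ Provably Collision-Resistant Hash Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a hash function from a hybrid of continuous-time and lackadaisical quantum walks on a cycle, and we prove the properties that earlier walk-based schemes support by numerical tests. The only key is the evolution time. For a uniformly random time, the hash values of any three distinct messages are nearly independent and uniform. Finding a collision, with full knowledge of the key, is at least as hard as the short integer solution (SIS) problem, and hence as a worst-case lattice problem. For an explicitly calibrated time, collision resistance again follows from SIS, and the hash value can be recovered exactly from polynomially many noisy measurements. The collision rate in the usual bit-flip test is then exactly zero, compared with $0.70\%$ reported for hybrid walks on a path and $0.05\%$ for walks on a Hanoi network. We also show that the earlier hybrid scheme has collisions between four-bit messages.
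\end{abstract}

\section{Introduction}

A quantum walk moves amplitude along the edges of a graph, either in continuous time~\cite{FG} or in discrete steps driven by a coin~\cite{ABNVW}. Lackadaisical walks add a self-loop at each vertex~\cite{Wong}, and electric walks add a phase that grows linearly with position~\cite{Cedzich}. The long-time behaviour of a continuous-time walk depends on the arithmetic of its eigenvalues. Kronecker's approximation theorem has been used in this way to study pretty good state transfer~\cite{GKSS,Coutinho}.

Walks also give quantum hash functions (QHFs). The message controls the evolution, and a bitstring is extracted from the final position distribution. There are schemes based on interacting walkers~\cite{Li13}, alternate walks~\cite{Li18}, walks with memory~\cite{Zhou} and continuous-time walks on cycles~\cite{Shi}. Soni, Singh and Choudhary~\cite{SSC} let each message bit select a continuous-time walk (CTQW) or a lackadaisical walk (LQW) on a path, and reported a collision rate of $0.70\%$. Giri~\cite{Giri} then reported $0.05\%$ on a Hanoi network, the lowest figure we know, and noted that a conclusive security proof is lacking. These figures come from random trials and say nothing about an attacker who chooses the messages. Proofs do exist for hashing into quantum states~\cite{Ablayev}, but that is a different primitive with no classical hash value. We know of no earlier walk-based hash function with a security reduction from a standard problem.

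In this work we keep the two kinds of walk used in~\cite{SSC}, close the path into a cycle, and add an electric phase to the LQW. The LQW then advances the momentum of the walker by one unit per step, so each message bit meets a different eigenvalue of the CTQW. The hash value becomes a rounded linear function of the message, with a matrix of eigenphases determined by the evolution time. The main step is to show that any matrix, uniformly chosen, can be efficiently hidden in a \emph{uniformly random} evolution time. The target of this reduction is Ajtai's lattice function~\cite{Ajtai}, whose collision resistance was observed in~\cite{GGH}. That function and its hardness are not ours. Our contribution is the walk, and the proof that at a random time it inherits this hardness.

We prove the following for hash values made of $n$ segments of $k$ bits.
\begin{enumerate}
\item For a random time, any three distinct messages have nearly independent uniform hash values. Any two collide with probability at most $\exp(2\eta)2^{-nk}$, where $\eta>0$ can be chosen freely (Theorem~\ref{thm:ind}).
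\item For random and for calibrated times, a classical or quantum collision finder solves SIS (Theorem~\ref{thm:sis}). For random times this gives security under a worst-case lattice assumption (Corollary~\ref{cor:sivp}).
\item For a calibrated time, the bit-flip collision rate is zero (Theorem~\ref{thm:zero}), the avalanche statistics are known exactly (Theorem~\ref{thm:stat}), and the output tolerates noise (Theorem~\ref{thm:noise}).
\end{enumerate}
The price is a graph that grows with the block length, and a very long evolution time. Proposition~\ref{prop:time} shows that this walk needs such a time. The function can be evaluated classically, and no quantum speed-up is claimed.

Section~2 defines the scheme and its keys. Section~3 proves the results, following the tests customary in this area. Section~4 concludes.

\section{Proposed Scheme}

\subsection*{Electric Hybrid Quantum Walks Scheme to Generate QHF}

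Fix the number of segments $n\ge1$, the segment length $k\ge2$ and the block length $m\ge3$, and put $q=2^k$. Let $N$ be the least prime with $N\ge2(n+1)m+3$, and put
\[
D=(N-1)/2\ \ge\ (n+1)m+1 .
\]
We write $\e(u)=\exp(2\pi iu)$, $\zeta=\e(1/N)$, and $\|u\|$ for the distance from $u$ to the nearest integer.

The graph is the cycle on $\Z_N$. The state space is $\mathbb{C}^3\otimes\mathbb{C}^N$, with coin states left, right and self-loop. Let $X\ket v=\ket{v+1}$ and $Z\ket v=\zeta^v\ket v$, so that the adjacency matrix is $A=X+X^{-1}$. The two walk operators are as follows.
\begin{itemize}
\item \textbf{Continuous-time walk:}
\[
\UC=I_3\otimes\exp(-iAt),\qquad t=2\pi\tau ,
\]
where the positive integer $\tau$ is the key.
\item \textbf{Electric lackadaisical walk:}
\[
\UL=(I_3\otimes Z)\,S\,(C\otimes I_N),\qquad S=X^{-1}\oplus X\oplus I_N ,
\]
where $C$ is any $3\times3$ unitary, for example the Fourier coin.
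\end{itemize}
Both are unitary on the whole space. Define the momentum states $\ket{\hat p}=N^{-1/2}\sum_v\zeta^{pv}\ket v$ and the eigenvalues $\lambda_p=\zeta^p+\zeta^{-p}$. With $\Lambda_p=\operatorname{diag}(\zeta^p,\zeta^{-p},1)$, every coin vector $\ket c$ satisfies
\begin{equation}\label{eq:action}
\UC\ket c\ket{\hat p}=\e(-\tau\lambda_p)\ket c\ket{\hat p},\qquad
\UL\ket c\ket{\hat p}=(\Lambda_pC\ket c)\ket{\widehat{p+1}} .
\end{equation}

Put $f_0=0$ and $a_0=2^{-1/2}$. For $1\le r\le n$, put $f_r=(r+1)m+1$ and $a_r=(2n)^{-1/2}$. Fix a unit coin vector $\ket{c_0}$. The initial state, which depends on neither the key nor the message, is
\[
\ket{\psi_0}=\UL^{-m}\Big(\ket{c_0}\otimes\sum_{r=0}^na_r\ket{\hat f_r}\Big).
\]
A message is a bitstring $x$ of length $|x|\le m-2$. It is padded to the word
\[
y=1\,x\,1\,0^{\,m-2-|x|}\in\{0,1\}^m .
\]
Distinct messages have distinct padded words, and $y_1=1$ always. The evolution is
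\[
\ket{\psi_m}=U_m\cdots U_1\ket{\psi_0},\qquad
U_j=\begin{cases}\UL&\text{if }y_j=0,\\ \UL\,\UC&\text{if }y_j=1.\end{cases}
\]
For $1\le r\le n$, $1\le j\le m$ and $z\in\Z^m$, define
\[
\mu_{rj}=\lambda_{rm+j}-\lambda_{m+1-j},\qquad
\Phi_r(z)=\tau\sum_{j=1}^mz_j\,\mu_{rj},\qquad \Phi_0(z)=0 .
\]

\begin{lemma}\label{lem:state}
Up to a global phase, $\ket{\psi_m}=\ket{c_0}\otimes\sum_{r=0}^na_r\,\e(-\Phi_r(y))\ket{\hat f_r}$.
\end{lemma}

\begin{proof}
Follow the component $\UL^{-m}\ket{c_0}\ket{\hat f_r}$. By \eqref{eq:action}, just before step $j$ it has the form $\ket c\ket{\hat p}$ with $p=f_r-m+j-1$. So $\UC$ only multiplies it by $\e(-\tau\lambda_p)$. Here $p=rm+j$ if $r\ge1$, and $p=-(m+1-j)$ if $r=0$. The $m$ LQW steps cancel $\UL^{-m}$. Since $\lambda_{-p}=\lambda_p$, dividing by the phase of component $0$ gives the formula.
\end{proof}

The choice of $\ket{\psi_0}$ makes the final state independent of the coin $C$. The electric phase is essential: without $Z$ the two walks commute, and the final state depends only on the Hamming weight of $y$.

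\subsection*{Evolution Time for Hybrid Evolution}

Fix an accuracy $0<\eta\le1$. Let $Q$ be the least power of two with $Q\ge10nmq/\eta$, and put $\varepsilon=1/(16D^2Q)$. We fix, as a public constant, an integer $g\ge1$ with
\begin{equation}\label{eq:g}
\|g\lambda_a\|\le\varepsilon\qquad(1\le a\le D).
\end{equation}
Thus the CTQW almost returns to the identity at time $2\pi g$.

Dirichlet's approximation theorem gives such a $g\le\varepsilon^{-D}$. One can also be found in polynomial time. Given $D$ rationals and $0<\delta<1$, the algorithm of~\cite[Proposition~1.39]{LLL} finds a positive integer at most $2^{D(D+1)/4}\delta^{-D}$ that multiplies each of them to within $\delta$ of an integer. Take $\delta=\varepsilon/2$, call the resulting bound $g_{\max}$, and use rationals within $\varepsilon/(2g_{\max})$ of the $\lambda_a$. The output satisfies \eqref{eq:g}. For either choice of $g$, set
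\[
\Gamma=3Dg,\qquad T=\lceil2\Gamma/\eta\rceil .
\]

The next lemma is an effective form of Kronecker's theorem for this spectrum. It adapts the classical trace argument for Pisot numbers~\cite{Salem}.

\begin{lemma}\label{lem:steer}
Given $g$ and a rational $n\times m$ matrix $\alpha$, one can compute in deterministic polynomial time an integer $\tau(\alpha)\in[1,\Gamma]$ such that $\|\tau(\alpha)\mu_{rj}-\alpha_{rj}\|\le1/Q$ for all $r,j$.
\end{lemma}

\begin{proof}
The field $K=\mathbb{Q}(\lambda_1)$ has degree $D$. Its embeddings are given by $\sigma_s(\lambda_a)=\lambda_{sa}$ for $1\le s\le D$, and $\Tr=\sum_s\sigma_s$. Let $\mathcal O$ be the $\Z$-span of $\lambda_1,\dots,\lambda_D$. It is a ring containing $1$, because $\sum_{a=1}^D\lambda_a=-1$ and $\lambda_a\lambda_b=\lambda_{a+b}+\lambda_{a-b}$. We have $\Tr\lambda_a=-1$ when $N\nmid a$, and $\Tr\lambda_0=N-1$. Hence $\Tr(\lambda_a\lambda_b)=N\delta_{ab}-2$ for $1\le a,b\le D$, and the elements $\lambda_a^*=(\lambda_a-2)/N$ satisfy
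\[
\Tr(\lambda_a^*\lambda_b)=\delta_{ab}.
\]
So the $\lambda_a$ form a basis of $K$, and the square matrix $(\sigma_s(\lambda_a^*))_{s,a}$ is the inverse transpose of $(\sigma_s(\lambda_a))_{s,a}$. In particular, $\sum_a\lambda_a\sigma_s(\lambda_a^*)=\delta_{s1}$.

\emph{An element with small conjugates.} Let $g_a$ be the integer nearest to $g\lambda_a$, and put $\rho=\sum_ag_a\lambda_a^*$. Then $\Tr(\rho\gamma)\in\Z$ for all $\gamma\in\mathcal O$. Moreover,
\[
|\sigma_s(\rho)-g\delta_{s1}|=\Big|\sum_a(g_a-g\lambda_a)\sigma_s(\lambda_a^*)\Big|\le\frac{4D\varepsilon}{N}\le2\varepsilon ,
\]
which also shows that $\rho\ne0$.

\emph{The targets.} The indices $rm+j$ are distinct and lie in $[m+1,D-1]$. Put $b_{rm+j}=\alpha_{rj}$, put $b_a=0$ for every other $a<D$, and put $b_D=-\sum_{a<D}b_a$. The element $\xi=\sum_ab_a\lambda_a^*$ has $\Tr(\xi\lambda_a)=b_a$ and $\Tr\xi=-\sum_ab_a=0$.

\emph{Rounding.} Round the coordinates of $\xi/\rho$ in the basis $(\lambda_a)$. This gives $\xi/\rho=\gamma+\theta$, where $\gamma\in\mathcal O$ and $\theta$ has coordinates in $[-\frac12,\frac12]$. Thus $|\sigma_s(\theta)|\le D$ for all $s$. Put $\kappa=\rho\theta=\xi-\rho\gamma$ and $\tau'=\Tr\kappa$. Then
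\[
\tau'=-\Tr(\rho\gamma)\in\Z,\qquad\Tr(\kappa\lambda_a)\equiv b_a\pmod1 .
\]
For $s\ge2$ we have $|\sigma_s(\kappa)|\le2D\varepsilon$, so
\[
|\tau'\lambda_a-\Tr(\kappa\lambda_a)|=\Big|\sum_{s\ge2}\sigma_s(\kappa)\big(\lambda_a-\sigma_s(\lambda_a)\big)\Big|\le8D(D-1)\varepsilon .
\]
Also $|\tau'|\le Dg+2D^2\varepsilon<Dg+1$, and therefore $|\tau'|\le Dg$.

Take $\tau(\alpha)=\tau'+2Dg$, which lies in $[1,\Gamma]$. By \eqref{eq:g},
\[
\|\tau(\alpha)\lambda_a-b_a\|\le8D(D-1)\varepsilon+2D\varepsilon\le\frac1{2Q}.
\]
Subtracting the case $a=m+1-j$, where $b_a=0$, from the case $a=rm+j$ gives the bound. Once the $g_a$ are known, every step is rational linear algebra in dimension $D$.
\end{proof}

We use two kinds of key.
\begin{itemize}
\item \textbf{Random key.} The integer $\tau$ is uniform in $\{1,\dots,T\}$.
\item \textbf{Calibrated key.} Draw $M\in\Z_q^{n\times m}$ with independent entries, uniform on $\Z_q$ in the first column and uniform on $\Z_q\setminus\{0\}$ in the other columns. Set $\tau=\tau(M/q)$.
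\end{itemize}
Residues are represented by the least nonnegative integers when we divide them. With Dirichlet's $g$, a key has $O(nm\log(nmq/\eta))$ bits. The algorithmic choice of $g$ adds $O(n^2m^2)$ bits.

The following lemma hides a uniform matrix in a random key.

\begin{lemma}\label{lem:plant}
Let $2\le R\le Q$ be an integer. There is a randomized polynomial-time procedure that, given $g$ and $M\in\Z_R^{n\times m}$, outputs an integer $\tau$ with the following properties.
\begin{enumerate}
\item[(i)] Always $\|\Phi_r(z)-(Mz)_r/R\|\le2m/R$ for all $z\in\{0,\pm1\}^m$ and $1\le r\le n$.
\item[(ii)] If $M$ is uniform, then each element of $\{1,\dots,T\}$ is output with probability exactly $1/(T+\Gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw $\tau_0$ uniformly from $\{1-\Gamma,\dots,T\}$. From $\tau_0$ alone, compute an integer matrix $E$ with $|E_{rj}-R\tau_0\mu_{rj}|\le1$. Put $M'=(M-E)\bmod R$, and output
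\[
\tau=\tau_0+\tau(M'/R).
\]
By Lemma~\ref{lem:steer}, $\|\tau\mu_{rj}-M_{rj}/R\|\le1/R+1/Q\le2/R$. Summing over $j$ proves (i).

If $M$ is uniform, then $M'$ is uniform for every value of $\tau_0$, so $M'$ and $\tau_0$ are independent. Fix $M'$ and $\tau^*\in\{1,\dots,T\}$. Since $1\le\tau(M'/R)\le\Gamma$, exactly one of the $T+\Gamma$ values of $\tau_0$ gives $\tau=\tau^*$. This proves (ii).
\end{proof}

\subsection*{Bitstring Encoding and Final Output}

The output is read from the position distribution $P(v)=\sum_c|\braket{c,v|\psi_m}|^2$. For $1\le r\le n$, put
\[
F_r=\sum_{v\in\Z_N}P(v)\,\zeta^{f_rv},\qquad
h_r(x)=\Big\lfloor\frac{q\arg F_r}{2\pi}+\frac12\Big\rfloor\bmod q .
\]
The $nk$-bit hash value $H(x)$ is the concatenation of the $k$-bit segments $h_1(x),\dots,h_n(x)$. We identify it with a vector in $\Z_q^n$. The component of momentum $f_0$ serves as a reference wave, as in off-axis holography~\cite{LU}.

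\begin{lemma}\label{lem:read}
We have $F_r=\e(\Phi_r(y))/(2\sqrt n)$, and hence $h_r(x)=\lfloor q\Phi_r(y)+\frac12\rfloor\bmod q$. For a calibrated key,
\begin{equation}\label{eq:cal}
\|\Phi_r(y)-(My)_r/q\|\le\frac1{4q},\qquad H(x)=My\bmod q .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:state}, $F_r$ is the sum of $a_sa_{s'}\e(\Phi_{s'}(y)-\Phi_s(y))$ over the pairs $(s,s')$ with $f_{s'}-f_s\equiv f_r\pmod N$. Both sides of this congruence lie in $[-D,D]$, so they are equal as integers. If $s\ge1$, then $f_{s'}-f_s$ is negative or a multiple of $m$, while $f_r$ is neither. So $s=0$ and $s'=r$, and $a_0a_r=1/(2\sqrt n)$. For a calibrated key, Lemma~\ref{lem:steer} bounds the error in \eqref{eq:cal} by $m/Q\le1/(4q)$. Rounding removes this error.
\end{proof}

For every key, $H$ can be evaluated exactly in classical polynomial time. Indeed, the difference between $2q\Phi_r(y)$ and the nearest odd integer is a nonzero algebraic integer of $K$, because $q\Phi_r(y)$ is an algebraic integer and half an odd integer is not. Its conjugates have modulus at most $17qm\tau$, and its norm has modulus at least $1$. So it has modulus at least $(17qm\tau)^{-D}$, and polynomial precision decides the rounding. Once the phases $\tau\lambda_p$ are reduced modulo $1$, the walk can also be run as a quantum circuit of size polynomial in $N$.

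\section{Performance analysis}

Probabilities below are over the key unless stated otherwise. The statistical bounds hold for each fixed choice of messages, and so also for messages drawn independently of the key.

\subsection{Collision Analysis of the Hash Function}

We first show that a low measured collision rate does not imply collision resistance. The scheme of~\cite{SSC} uses
\[
V_0=\Pi\exp(-iAt)\Pi^\dagger\ \text{ for bit }0,\qquad V_1=S(C\otimes I)\ \text{ for bit }1 .
\]
In these formulas $A$ and $S$ belong to the path, and $\Pi$ embeds the position space as the last coin block. That block is the self-loop block, which the shift leaves in place, so $\Pi^\dagger S=\Pi^\dagger$.

\begin{proposition}\label{prop:break}
In the scheme of~\cite{SSC}, the messages $u\,0100\,w$ and $u\,0010\,w$ have the same hash value for all strings $u,w$. This holds for every path length, coin, time and initial state.
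\end{proposition}

\begin{proof}
We have $\Pi^\dagger V_1\Pi=C_{33}I$, so $V_0V_1V_0=C_{33}V_0^2$. Therefore $V_0^2V_1V_0=C_{33}V_0^3=V_0V_1V_0^2$, and the two final states are equal.
\end{proof}

Split a uniformly random $L$-bit message into four-bit windows. Except with probability at most $(7/8)^{\lfloor L/4\rfloor}$, one window is $0100$ or $0010$, and a second preimage can be written down at once.

For the present scheme we prove an approximate form of strong universality in the sense of Wegman and Carter~\cite{WC}.

\begin{theorem}\label{thm:ind}
Let the key be random. Let $x^{(1)},\dots,x^{(\ell)}$ be messages whose padded words are linearly independent modulo $2$. This holds for any $\ell\le3$ distinct messages. Then for all $h^{(1)},\dots,h^{(\ell)}\in\Z_q^n$,
\[
\Pr\big[H(x^{(i)})=h^{(i)}\text{ for all }i\big]\le\exp(\ell\eta)\,2^{-\ell nk}.
\]
The joint distribution of the hash values is within total variation distance $\ell\eta$ of uniform. Two distinct messages collide with probability at most $\exp(2\eta)2^{-nk}$.
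\end{theorem}

\begin{proof}
Modulo $2$, a sum of two distinct padded words is nonzero, and a sum of one or three has first coordinate $1$. This settles the claim about $\ell\le3$.

Run the procedure of Lemma~\ref{lem:plant} with $R=Q$ and a uniform $M$. The matrix with columns $y^{(1)},\dots,y^{(\ell)}$ has an odd $\ell\times\ell$ minor, which is a unit modulo $Q$. So the $\ell n$ residues $(My^{(i)})_r$ are independent and uniform in $\Z_Q$.

Suppose $H(x^{(i)})=h^{(i)}$. By Lemma~\ref{lem:read} and Lemma~\ref{lem:plant}(i), each $(My^{(i)})_r/Q$ lies in a prescribed arc of $\mathbb{R}/\Z$ of length $1/q+4m/Q$. Such an arc contains at most $Q/q+5m$ multiples of $1/Q$. So in this experiment the event has probability at most
\[
\Big(\frac1q+\frac{5m}Q\Big)^{\ell n}\le q^{-\ell n}\Big(1+\frac\eta{2n}\Big)^{\ell n}\le q^{-\ell n}\exp(\ell\eta/2).
\]
By Lemma~\ref{lem:plant}(ii), its probability under a random key is at most $(T+\Gamma)/T\le1+\eta/2$ times as large. This proves the first bound.

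If a distribution $p$ satisfies $p\le\exp(\ell\eta)u$ pointwise, with $u$ uniform, then $\sum(p-u)_+\le1-\exp(-\ell\eta)\le\ell\eta$. The collision bound follows by summing over $h^{(1)}=h^{(2)}$.
\end{proof}

We now allow the attacker to see the key. The problem $\SIS(n,m',R,\beta)$ is the following: given a uniform matrix $G\in\Z_R^{n\times m'}$, find a nonzero $u\in\Z^{m'}$ with $Gu\equiv0\pmod R$ and $\|u\|_2\le\beta$.

\begin{theorem}\label{thm:sis}
Suppose that a classical or quantum algorithm, given $g$ and the key, outputs messages $x\ne x'$ with $H(x)=H(x')$ with probability $p$. Given $g$, one call to it and polynomial extra time suffice for the following.
\begin{enumerate}
\item[(a)] For a random key, one solves $\SIS(n,m+n,R,5m\sqrt n)$ with probability at least $p/3$, for any prime $R\in[mq,2mq]$.
\item[(b)] For a calibrated key with $q\ge8n$, one solves $\SIS(n,2m,q,\sqrt m)$ with probability at least $3p/4$.
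\end{enumerate}
\end{theorem}

\begin{proof}
(a) Write the instance as $G=[G_1\,|\,G_2]$, with $G_2$ of size $n\times n$. The matrix $G_2$ is invertible with probability $\prod_{i=1}^n(1-R^{-i})\ge1/2$. In that case $M=G_2^{-1}G_1$ is uniform. Since $R\le Q$, we may apply Lemma~\ref{lem:plant} to $M$. Its output lies in $\{1,\dots,T\}$ with probability $T/(T+\Gamma)\ge2/3$, and is then distributed exactly as a random key. We give this key to the collision finder, and obtain a collision with overall probability at least $p/3$.

Let $z=y-y'$ be the difference of the padded words. It is a nonzero vector in $\{0,\pm1\}^m$. Equal segments force $\|\Phi_r(z)\|\le1/q$, so
\[
\|(Mz)_r/R\|\le\frac1q+\frac{2m}R\qquad(1\le r\le n).
\]
Hence $Mz\equiv w\pmod R$ for an integer vector $w$ with $|w_r|\le R/q+2m\le4m$. Then $G_1z-G_2w\equiv0\pmod R$. The vector $(z,-w)$ is nonzero, and its squared norm is at most $m+16m^2n\le25m^2n$.

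(b) A uniform column contains a zero entry with probability at most $n/q\le1/8$. By Markov's inequality, with probability at least $3/4$ at most $m$ of the last $2m-1$ columns of $G$ contain a zero. In that case, form $M$ from the first column of $G$ and the next $m-1$ columns that have no zero entry. Then $\tau(M/q)$ is distributed exactly as a calibrated key. By \eqref{eq:cal}, a collision gives a nonzero $z\in\{0,\pm1\}^m$ with $Mz\equiv0\pmod q$. Inserting zeros at the unused columns gives the solution.
\end{proof}

We use the following result of Gentry, Peikert and Vaikuntanathan~\cite[Proposition~5.7]{GPV}, which refines~\cite{Ajtai,MR}. Let $m'$ and $\beta$ be polynomially bounded in $n$, and let $R$ be a prime with $R/(\beta\sqrt{n\log n})\to\infty$. Then solving $\SIS(n,m',R,\beta)$ with non-negligible probability is at least as hard as approximating the shortest independent vectors problem (SIVP) on all $n$-dimensional lattices to within $\beta\cdot\tilde O(\sqrt n)$.

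\begin{corollary}\label{cor:sivp}
Take $k=\lceil2\log_2n\rceil$, $m=2nk+2$, $\eta=2^{-n}$ and the algorithmic choice of $g$. Then $H$ compresses $2nk$ bits to $nk$ bits. Suppose that no polynomial-time quantum algorithm approximates SIVP to within $\tilde O(n^2)$ in the worst case. Then, for a public random key, every polynomial-time classical or quantum algorithm finds a collision with negligible probability.
\end{corollary}

\begin{proof}
In Theorem~\ref{thm:sis}(a) we have $\beta=5m\sqrt n=\tilde O(n^{3/2})$ and $R/\beta\ge n^{3/2}/5$. The reduction can compute $g$ itself, so the cited result applies.
\end{proof}

The Merkle--Damg{\aa}rd iteration~\cite{Damgard,Merkle} extends this collision resistance to messages of any length. Some bound on the input of a single walk is natural. Chen~\cite{Chen} proved that in each fixed dimension, and for each accuracy, there are two distinct binary words whose products agree to that accuracy for every pair of unitaries.

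Finally we consider the usual test. One bit of a message is flipped, and $\omega$ counts the positions at which the two hash values have the same segment. The \emph{collision rate} is the probability that $\omega\ge1$. If characters are to be compared, as in the description in~\cite{SSC}, one takes $k=8$.

\begin{theorem}\label{thm:zero}
For every calibrated key, every message and every single-bit flip, $\omega=0$. Moreover, any two distinct messages collide under a calibrated key with probability at most $(q-1)^{-n}$.
\end{theorem}

\begin{proof}
A flip changes exactly one coordinate $y_j$, with $j\ge2$. By \eqref{eq:cal}, it changes segment $r$ by $\pm M_{rj}\ne0$. For general distinct messages, choose $j\ge2$ with $y_j\ne y_j'$ and condition on the other columns of $M$. Segment $r$ then agrees for at most one of the $q-1$ values of $M_{rj}$, and the rows are independent.
\end{proof}

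Table~\ref{tab:col} compares the rates. A random function has rate $1-(1-1/q)^n$, and by Theorem~\ref{thm:ind} a random key is within $2\eta$ of that value.

\begin{table}[ht]
\centering
\caption{Collision rates. The first column of rates is quoted from the cited papers. The others are computed from formulas.}\label{tab:col}
\medskip
\begin{tabular}{|c|c|c|c|}
\hline
$(n,k)$ & Reported & Random function & Calibrated key\\ \hline
$(15,11)$ & $0.70\%$~\cite{SSC} & $0.73\%$ & $0$\\ \hline
$(16,16)$ & $0.05\%$~\cite{Giri} & $0.024\%$ & $0$\\ \hline
\end{tabular}
\end{table}

\subsection{Statistical Analysis of the Hash Function}

Let $x'$ differ from $x$ in one bit, and let $B$ be the Hamming distance between $H(x)$ and $H(x')$. The usual statistics are its mean $\bar B$, the bit change rate $\mathcal P=\bar B/(nk)$ and its standard deviation $\Delta B$.

\begin{theorem}\label{thm:stat}
For a calibrated key, the $n$ bitwise differences $h_r(x)\oplus h_r(x')$ are independent and uniform on the nonzero $k$-bit strings. Consequently
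\[
\bar B=\frac{nk}2\cdot\frac q{q-1},\qquad(\Delta B)^2=\frac{nk}4\cdot\frac{q(q-1-k)}{(q-1)^2}.
\]
For a random key, $B$ is within total variation distance $2\eta$ of the binomial distribution with parameters $nk$ and $1/2$.
\end{theorem}

\begin{proof}
Since $y_1=1$, the vector $My$ is uniform and independent of columns $2,\dots,m$ of $M$. The flip adds or subtracts one of those columns. So the pairs $(h_r(x),h_r(x'))$ are independent, and each is uniform on ordered pairs of distinct values. Their bitwise differences are therefore uniform on the nonzero strings.

Over all $q$ strings of length $k$, the weights sum to $kq/2$ and their squares sum to $k(k+1)q/4$. The zero string contributes to neither sum. Dividing by $q-1$ gives the first two moments of one segment, and the formulas follow by independence. The last claim is Theorem~\ref{thm:ind} with $\ell=2$.
\end{proof}

\begin{table}[ht]
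\centering
\caption{Avalanche statistics. Reported values are sample statistics at fixed parameters. Calibrated values are the exact moments over the key from Theorem~\ref{thm:stat}, rounded.}\label{tab:stat}
\medskip
\begin{tabular}{|c|c|c|c|c|}
\hline
$(n,k)$ & Scheme & $\bar B$ & $\mathcal P$ & $\Delta B$\\ \hline
$(15,11)$ & Reported in~\cite{SSC} & $84.90$ & $51.46\%$ & $7.52$\\
 & Calibrated key & $82.54$ & $50.024\%$ & $6.41$\\ \hline
$(16,16)$ & Reported in~\cite{Giri} & $122.60$ & $47.89\%$ & $8.11$\\
 & Calibrated key & $128.00$ & $50.001\%$ & $8.00$\\ \hline
\end{tabular}
\end{table}

\subsection{Sensitivity Analysis of the Hash Function}

Theorem~\ref{thm:ind} covers insertions, deletions and every other change that gives a different admissible message. Together with Hoeffding's inequality~\cite{Hoeffding}, it shows that for a random key the Hamming distance $B$ between the two hash values satisfies
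\[
\Pr\big[\,|B-nk/2|\ge u\,\big]\le2\exp\Big(2\eta-\frac{2u^2}{nk}\Big)\qquad(u>0).
\]

A hash value should also be insensitive to sampling error and device noise. Schemes that truncate the probabilities $P(v)$ have no built-in margin at their rounding boundaries. A calibrated key provides one for every message.

\begin{theorem}\label{thm:noise}
Fix a calibrated key, a message $x$ and $0<\nu<1$. Let $v_1,\dots,v_J$ be independent measured positions, drawn from a distribution within total variation distance $1/(8q\sqrt n)$ of $P$. Suppose that $J\ge64nq^2\ln(4n/\nu)$. Then replacing each $F_r$ by $\tilde F_r=J^{-1}\sum_{i}\zeta^{f_rv_i}$ in the output rule gives exactly $H(x)$, with probability at least $1-\nu$ over the measurements.
\end{theorem}

\begin{proof}
The mean of $\tilde F_r$ is within $1/(4q\sqrt n)$ of $F_r$. By Hoeffding's inequality, the real part of $\tilde F_r$ deviates from its mean by more than $1/(4q\sqrt{2n})$ with probability at most $2\exp(-J/(64nq^2))$. The same holds for the imaginary part. So with probability at least $1-\nu$, for all $r$,
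\[
|\tilde F_r-F_r|\le\frac1{2q\sqrt n}=\frac{|F_r|}q .
\]
The angle between $\tilde F_r$ and $F_r$ is then at most $\arcsin(1/q)<\pi/(2q)$. By \eqref{eq:cal}, $\arg\tilde F_r/(2\pi)$ is at distance less than $1/(2q)$ from $(My)_r/q$ modulo $1$. It therefore rounds to the correct segment.
\end{proof}

For the values of $k$ in Corollary~\ref{cor:sivp}, the number of measurements is polynomial in $n$. The next proposition shows that sensitivity fails unless the evolution time is exponential in the block length.

\begin{proposition}\label{prop:time}
There are two distinct messages whose corresponding segments all differ by $0$ or $\pm1$ modulo $q$, for every key $\tau\le2^{m/2}/(32mq)$.
\end{proposition}

\begin{proof}
Put $Y(y)=\sum_jy_j\zeta^j$. Then $\Phi_r(y)=2\tau\operatorname{Re}\big[(\zeta^{rm}-\zeta^{-m-1})Y(y)\big]$. The $2^{m-1}-1$ messages give points $Y(y)$ in a square of side $2m$. Divide it into $s^2$ equal squares, where $s=2^{\lfloor(m-2)/2\rfloor}$. Two points lie in the same small square, so $|Y(y)-Y(y')|\le8m2^{-m/2}$. Hence $|\Phi_r(y)-\Phi_r(y')|\le32\tau m2^{-m/2}\le1/q$, and Lemma~\ref{lem:read} applies.
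\end{proof}

\subsection{Uniform Distribution Analysis of the Hash Function}

For a calibrated key, each hash value is exactly uniform. By Theorem~\ref{thm:stat}, a single-bit flip toggles every output position with the same probability $q/(2(q-1))$. For a random key, Theorem~\ref{thm:ind} puts this probability within $2\eta$ of $1/2$.

Independence of any fixed order is obtained by changing the padding. Regard a $b$-bit message as an element $u\in\mathbb{F}_{2^b}$, and use the binary word
\[
y=(1,u,u^3,\dots,u^{2s-1}),\qquad m=sb+1 .
\]
These words are the columns of the parity-check matrix of an extended BCH code, so any $2s+1$ of them are linearly independent modulo $2$~\cite{ABI}. Theorem~\ref{thm:ind} then applies to any $2s+1$ distinct messages. Theorem~\ref{thm:sis} still holds, because its proof uses only that the padding is injective.

Linear relations among padded words do produce approximate linear relations among hash values. Like Ajtai's function, $H$ should therefore not be used as a random oracle.

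\subsection{Birthday attack}

Suppose that $J$ distinct messages are chosen independently of a random key. By Theorem~\ref{thm:ind}, they contain a collision with probability at most $\binom J2\exp(2\eta)2^{-nk}$. Success probability $1/2$ thus requires
\[
J\ge\exp(-\eta)\,2^{nk/2}.
\]
For $(n,k)=(15,11)$ this is $\exp(-\eta)2^{82.5}$. The estimate that~\cite{SSC} infers from the output length is thus a proved lower bound for this attack on the present scheme.

An attacker who uses the key is governed by Theorem~\ref{thm:sis} instead. That guarantee is conditional and asymptotic. Dimension $n=15$ is far too small for lattice hardness, and we use it only for comparison with published tests.

\section{Conclusion}

We have given a hash function built from a continuous-time and a lackadaisical quantum walk whose statistical properties are proved unconditionally, and whose collision resistance follows from SIS. Both rest on the ability to set the eigenphases of the cycle through a single evolution time. A uniformly random time already gives near-independence and security under a worst-case lattice assumption. A calibrated time gives a zero bit-flip collision rate and an output that can be measured reliably.

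The construction uses $\Theta(nm)$ vertices, compared with the $15$ of~\cite{SSC}. Its evolution time is suited to circuits or simulation rather than to direct analogue evolution. It remains open whether a similar reduction holds on a path, on $O(n+m)$ vertices, or for a walk whose continuous-time step is short.

\section{Data availability statement}

No data were generated, and no simulations were run. Numerical values are quoted from the cited papers or evaluated from the formulas above.

\end{document}
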